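\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T^N}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\occ}{\mathfrak n}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Parabolic-hyperbolic SPDE with rough flux]{Well-posedness and non-uniqueness for degenerate parabolic-hyperbolic SPDE with rough flux}
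\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider quasilinear degenerate parabolic-hyperbolic SPDE with Lipschitz multiplicative noise. We prove existence, uniqueness and $L^1$-contraction of kinetic solutions when the flux and the diffusion matrix are only measurable and locally bounded, provided the flux is $\frac12$-H\"older continuous near the values at which the noise vanishes. If the noise vanishes nowhere, the flux needs no continuity at all. The exponent $\frac12$ is optimal: in dimension at least two, uniqueness fails for a flux that is H\"older continuous of every smaller order.
\end{abstract}

\subjclass[2020]{60H15, 35R60, 35L65}
\keywords{kinetic solution, discontinuous flux, regularization by noise, non-uniqueness}
\maketitle

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{eq}
\begin{split}
du+\diver B(u)\,dt&=\diver(A(u)\nabla u)\,dt+g(x,u)\,dW,\qquad x\in\T,\ t\in(0,T),\\
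u(0)&=u_0\in L^1(\T),
\end{split}
\end{equation}
where $W$ is a sequence of independent Brownian motions, $g:\T\times\R\to\ell^2$ is Lipschitz continuous, and $A$ is symmetric and positive semidefinite. Our question is how rough $B$ and $A$ may be.

Gess and Hofmanov\'a \cite[Theorem 1.1]{GH} developed an $L^1$ theory for \eqref{eq} without growth conditions. They assume that $B\in C^2$, that $A\in C^1$, and that $A^{1/2}$ is locally H\"older continuous of some order above $\frac12$. For existence they also need a non-degeneracy condition on the kinetic symbol. Without noise, a continuous flux and a bounded measurable diffusion matrix suffice \cite{Pan}. The discrepancy is caused by the dependence of $g$ on $x$. Doubling the variables at scale $\eps$ in space and $\delta$ in velocity produces an It\^o term of size $\eps^2/\delta$. One therefore cannot let $\delta\to0$ first, and the coefficients have to be regular at scale $\delta$.

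It turns out that regularity is needed only for the flux, and only where the noise vanishes. Put $G=|g|_{\ell^2}$ and
$$\cZ=\{\xi\in\R:\ G(x,\xi)=0\text{ for some }x\in\T\}.$$
We work under either of the following hypotheses.
\begin{itemize}
\item[(H1)] $B$ is locally $\frac12$-H\"older continuous on an open neighbourhood of $\cZ$.
\item[(H2)] $B$ is continuous at each point of $\cZ$, and for every $R$ there is $C_R$ such that $|g(x,\xi)-g(y,\xi)|\le C_R\,G(x,\xi)|x-y|$ for $|\xi|\le R$.
\end{itemize}
Both hold automatically if $G>0$ everywhere.

\begin{thm}\label{thm:main}
Let $B$ and $A$ be locally bounded Borel functions and assume {\rm(H1)} or {\rm(H2)}. For every $u_0\in L^1(\T)$ there is a unique kinetic solution $u$ to \eqref{eq}. It belongs to $C([0,T];L^1(\T))$ a.s., and for all $p,q\in[1,\infty)$
\begin{equation}\label{Lp}
\E\sup_{t\le T}\|u(t)\|_{L^p}^{pq}\le C\big(1+\|u_0\|_{L^p}^{pq}\big).
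\end{equation}
Any two kinetic solutions satisfy
\begin{equation}\label{contr}
\sup_{t\le T}\E\|(u_1(t)-u_2(t))^+\|_{L^1}\le\|(u_{1,0}-u_{2,0})^+\|_{L^1}.
\end{equation}
\end{thm}

Since (H1) holds for $B\in C^2$, this contains \cite[Theorem 1.1]{GH}. The flux is a single-valued function and no jumps are filled in. For such a flux the deterministic problem may have no solution (Section \ref{sec:appl}), so Theorem \ref{thm:main} includes a statement of well-posedness by noise.

One might expect every continuous flux to be admissible for every Lipschitz noise, as it is for $g=0$. This is false, and (H1) gives the exact threshold.

\begin{thm}\label{thm:non}
Let $N\ge2$, $A=0$ and $T=\frac1{10}$. There are a flux $B\in\bigcap_{\alpha<1/2}C^\alpha_{\rm loc}(\R;\R^N)$, a bounded Lipschitz function $g:\T\times\R\to\R$ and $u_0\in L^\infty(\T)$ with the following property. On some stochastic basis, \eqref{eq} has two bounded kinetic solutions that start from $u_0$, are driven by the same Brownian motion and have different laws.
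\end{thm}

We do not know whether $\frac12$ is optimal for $N=1$, and we do not treat coefficients that are locally unbounded.

We next describe the method. As in \cite{DV}, we show that $\E\int f(1-f)$ cannot grow along a measure-valued kinetic solution $f$. We mollify $f$ in $x$, but in the velocity variable we use a nonlinear regularization: the $L^2$-projection onto functions with slope at least $-M$, where $M\sim\eps^{-2}$. Like a Lipschitz truncation \cite{AF}, it leaves the function unchanged outside a small set, and the drift produces errors only on that set. The flux error is still of size $\eps^{-1}$. We cancel it against the It\^o correction by imposing the slope constraint along the vector field $\partial_\xi+2G^{-2}\beta\cdot\nabla$, where $\beta$ is the rough part of $B$. This is a variant of Zvonkin's transformation \cite{Z}. With a different choice of $M$, the same inequality gives an occupation estimate in the spirit of Krylov \cite{Kr}. The example behind Theorem \ref{thm:non} carries mass across a fractal curve by a flux that vanishes on the curve, much as Whitney's function \cite{Wh} is non-constant on an arc of critical points.

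The kinetic formulation for anisotropic diffusion is due to Chen and Perthame \cite{CPe}. The stochastic theory for data with all moments was developed in \cite{DV} for conservation laws and in \cite{DHV} for \eqref{eq}. For entropy formulations see \cite{BVW,KS}, and for heterogeneous fluxes see \cite{CPa}. In all these works the flux is at least locally Lipschitz. Dareiotis, Gerencs\'er and Gess \cite{DGG} cover all porous medium exponents $m>1$ in the isotropic case without flux. They also allow H\"older noise coefficients, which we do not. Deterministic fluxes with jumps are treated in \cite{BGMS} as multivalued graphs. The regularization in \cite{GM} is of another kind, since it concerns transport noise and irregularity in $x$.

Section \ref{sec:prelim} fixes the notion of solution. Section \ref{sec:reg} contains the basic inequality and the occupation estimate. Theorems \ref{thm:main} and \ref{thm:non} are proved in Sections \ref{sec:wp} and \ref{sec:non}. Two lemmas on the projection are proved in the appendix.

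\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We take $\T=\R^N/2\pi\mathbb Z^N$. The operators $\nabla$ and $\diver$ act in $x$, and $\la\cdot,\cdot\ra$ is the duality on $\T\times\R$. Let $\varrho_\eps$ and $\psi_\iota$ be even nonnegative mollifiers on $\T$ and $\R$, with radii $\eps$ and $\iota$. We write
$$[h]=h*(\varrho_\eps\otimes\psi_\iota),\qquad c_0=\eps\|\nabla\varrho_\eps\|_{L^1}.$$
The function $K_\ell$ is a smooth even cutoff, nonincreasing in $|\xi|$, equal to $1$ for $|\xi|\le2^\ell$ and to $0$ for $|\xi|\ge2^{\ell+1}$, with $|K_\ell'|\le2^{1-\ell}$.

\subsection{Setting}
The stochastic basis satisfies the usual conditions and, as in \cite{GH}, its $\sigma$-algebra is countably generated. Throughout, $B$ and $A$ are locally bounded Borel functions, $\sigma=A^{1/2}$, and $g$ is Lipschitz continuous.

\subsection{Kinetic solutions}
For a Young measure $\nu=\nu_x(d\xi)$ we write $f(x,\xi)=\nu_x((\xi,\infty))$ and
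$$\mathcal B(\nu,\varphi)=\la\nu,B\cdot\nabla\varphi\ra-\la f,B\cdot\nabla\partial_\xi\varphi\ra .$$
For smooth $B$ this equals $\la f,B'\cdot\nabla\varphi\ra$.

\begin{defin}\label{def}
Let $f_0$ come from a deterministic Young measure with finite first moment. A \emph{generalized solution} with datum $f_0$ consists of a predictable Young measure $\nu$ with $\E\int_0^T\la\nu,|\xi|\ra dt<\infty$ and an adapted random Radon measure $m\ge0$ on $[0,T)\times\T\times\R$ such that
\begin{equation}\label{decay}
2^{-\ell}\,\E\,m(\{2^\ell\le|\xi|\le2^{\ell+1}\})\to0\qquad(\ell\to\infty),
\end{equation}
and such that a.s., for all $e\in\R^N$ and $\varphi\in C_c^\infty([0,T)\times\T\times\R)$,
\begin{equation}\label{par}
2e\cdot\sigma\nabla f\le m+|e|^2\nu\quad\text{in the sense of distributions},
\end{equation}
\begin{multline}\label{kin}
\int_0^T\big(\la f,\partial_t\varphi+A:\nabla^2\varphi\ra+\mathcal B(\nu,\varphi)\big)dt+\la f_0,\varphi(0)\ra\\
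=-\int_0^T\la\nu,g\varphi\ra\,dW-\frac12\int_0^T\la\nu,G^2\partial_\xi\varphi\ra\,dt+m(\partial_\xi\varphi).
\end{multline}
If $\nu=\delta_u$ and $f_0=\ind_{u_0>\xi}$, we call $u$ a \emph{kinetic solution}. The \emph{occupation measure} is $\occ(\phi)=\E\int_0^T\la\nu,\phi\ra dt$.
\end{defin}

Testing \eqref{kin} with $\xi K_\ell$ shows that $\E m$ is finite on bounded sets. Testing with $K_\ell$ and using \eqref{decay} shows that the mean mass $\E\la\nu_t,\xi\ra$ is conserved.

\begin{rem}
Optimizing in $e$, one sees that \eqref{par} holds if and only if $\sigma\nabla f=P\nu$ for some $P$ with $|P|^2\nu\le m$. For $\nu=\delta_u$ this reads $\diver\int_0^u\phi\sigma=\phi(u)P$. It is thus equivalent to the chain rule and the bound on the parabolic dissipation in \cite[Definition 2.2]{GH}. We ask $m$ to be adapted rather than predictable, but the measure we construct has no atoms in time and so is predictable. The advantage of \eqref{par} is that it is linear.
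\end{rem}

\subsection{Applications}\label{sec:appl}
If $G>0$, for instance if $g=(\cos x_1,\sin x_1)$, every locally bounded Borel pair $(B,A)$ is covered. Hypothesis (H2) covers every continuous flux when $g=g(u)$, including $g=0$. If $g=\phi(x)u$ with $|\phi|>0$, it only asks that $B$ be continuous at $0$.

Continuity on $\cZ$ cannot simply be dropped. Let $N=1$, $A=0$, $g(\cdot,0)=0$, $B=\ind_{\xi>0}$ and $u_0=\ind_{(0,\pi)}$, and suppose that $u$ is a kinetic solution. Then $\mathcal B(\nu,\varphi)=0$ for $\varphi$ supported in $\{\xi>0\}$. Test with $\theta(x)K_\ell(\xi)\phi(\xi/s)$, where $\theta\ge0$ and $\phi$ increases from $0$ to $1$ on $[1,2]$. Letting $\ell\to\infty$ and $s\to0$ gives $\E u^+(t,x)\le u_0(x)$. By conservation of mass, $u\ge0$ and $\E u=u_0$. The test function $\theta(x)K_\ell(\xi)$ now gives $\partial_x\mathbb P(u>0)=0$. This is impossible, because $\mathbb P(u>0)$ is positive on $(0,\pi)$ and zero on $(\pi,2\pi)$.

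\section{Regularity of the occupation measure}\label{sec:reg}

\subsection{The functional}
Fix $R\ge2$ and $Q=\T\times(-R,R)$. Let $M\ge4$ be smooth on $\bar Q$. Let $\gamma:Q\to\R^N$ be Borel and smooth in $x$, and suppose that
\begin{equation}\label{struct}
|\gamma|+|\nabla\gamma|+\eps|\nabla^2\gamma|\le C_*\eps^2M,\qquad|\nabla M|\le C_*M .
\end{equation}
The integral curves of $Z=\partial_\xi+\gamma\cdot\nabla$ are called characteristics. We write them as $x=X(y,\xi)$, and put $J=\det\nabla_yX$ and $\Theta(y,\xi)=\int^\xi M(X(y,\zeta),\zeta)\,d\zeta$. Let $\mathcal K$ be the closed convex set of those $k\in L^2(Q)$ for which $k+\Theta$ is nondecreasing along a.e.\ characteristic. Define
\begin{equation}\label{H}
\cH(F)=\int_QF(1-F)+\dist(F,\mathcal K)^2=\min_{k\in\mathcal K}\int_Q\big(F(1-2k)+k^2\big).
\end{equation}
This functional is concave on $L^2(Q)$. Its gradient is $1-2k$, where $k$ is the projection of $F$ onto $\mathcal K$, and is Lipschitz.

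We call $F$ \emph{admissible} if it is smooth and nonincreasing in $\xi$, equals $1$ for $\xi\le1-R$ and $0$ for $\xi\ge R-1$, and satisfies $|\nabla F|\le c_0/\eps$. For such $F$ we write
$$r=F-k,\qquad\mu=-\partial_\xi F,\qquad\kappa=-\partial_\xi k,\qquad Y=\kappa\nabla F-\mu\nabla k .$$
A \emph{block} is a maximal nondegenerate arc $I$ of a characteristic on which $k+\Theta$ is constant. We denote by $\cI$ the union of the blocks, and by $(h)_I$ the average of $h$ over $I$ with respect to $J\,d\xi$. Replacing $h$ by $(h)_I$ on every block does not change $\int_\cI h$.

\begin{lemma}\label{lem:proj}
Let $F$ be admissible and $\eps\le\eps_0(C_*)$. Then $k$ is Lipschitz, $0\le k\le1$, and the following hold.
\begin{enumerate}
\item $r=0$ off $\cI$, near $\xi=\pm R$ and at the endpoints of blocks. Each block satisfies $(r)_I=0$ and $\int_IM\,d\xi\le1$.
\item A.e.\ on $\cI$, with $C=C(C_*)$,
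$$\kappa=M+\gamma\cdot\nabla k,\qquad|\nabla k-(\nabla F)_I|\le C,\qquad|(\mu)_I-(M)_I|\le C\eps(M)_I .$$
Moreover, $|\nabla k|\le2c_0/\eps$ and $0\le\kappa\le2M$ a.e.\ in $Q$, and $\kappa\ge M/2$ a.e.\ on $\cI$. If $\gamma=0$ and $M=M(\xi)$, then $C=0$ and $\eps\le1$ is arbitrary.
\item For all $h,\eta\in L^2(Q)$ with $\eta$ constant on each block,
$$\liminf_{s\to0}s^{-2}\big(\cH(F)+s\la1-2k,h\ra-\cH(F+sh)\big)\ge\int_Q(2h\eta-\eta^2).$$
\end{enumerate}
\end{lemma}

The proof is in the appendix. By (1), we have $\kappa=\mu$, $\nabla k=\nabla F$ and $Y=0$ a.e.\ off $\cI$. Note also that $\int\kappa\,d\xi=\int\mu\,d\xi=1$ for every $x$.

\subsection{The basic inequality}
Let $(\nu,m)$ be a generalized solution. Let $K\ge0$ be smooth and compactly supported in $(1-R,R-1)$, with $K(\xi_0)=1$, nondecreasing to the left of $\xi_0$ and nonincreasing to its right. Put
$$f^K=Kf+(1-K)\ind_{\xi<\xi_0},\qquad\nu^K=-\partial_\xi f^K=K\nu+\nu',\qquad\nu'=|K'|\,|f-\ind_{\xi<\xi_0}|\,d\xi .$$
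For small $\iota$ the function $F=[f^K]$ is admissible, and $\mu=[\nu^K]$. Set $\Sigma=[Kg\nu]$ and $S=[KG^2\nu]$. By \eqref{kin}, $F$ has a c\`adl\`ag version in $L^2(Q)$ with $F(0-)=F_0=[f_0^K]$ and
\begin{equation}\label{dF}
\begin{split}
dF={}&\big(-\partial_\xi[B\cdot\nabla f^K]-\diver[B\nu^K]+\diver[A\nabla f^K]-\tfrac12\partial_\xi S\big)dt\\
&+\partial_\xi[Km]+\Sigma\,dW+[K'(\tfrac12G^2\nu-m)].
\end{split}
\end{equation}
This version and its left limits are admissible, because the mollified functions lie in a compact subset of $C^\infty(\bar Q)$.

Let $\hat g$ and $\hat M$ be bounded measurable functions that are constant on each block, with $\hat M=\mu$ off $\cI$. We shall build them from values at the lower endpoint $\hat p$ of the block, which is a Borel function of $(F,x,\xi)$. Off $\cI$ we let $\hat p$ be the point itself. Write $\hat G=|\hat g|$ and
\begin{equation}\label{tS}
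\tilde S=S-2\hat g\cdot\Sigma+\hat G^2\mu=[K|g-a|^2\nu]\big|_{a=\hat g}+\hat G^2[\nu'].
\end{equation}

\begin{prop}\label{prop:basic}
For every stopping time $\tau\le T$,
$$\E\cH(F(\tau))\le\cH(F_0)+\E\int_0^\tau\cR\,dt+E_K+E_\iota ,$$
where $E_K=\E m(|K'|)+\occ(G^2|K'|)$,
\begin{equation}\label{R}
\cR=2\int_Q\kappa\tilde S+\int_\cI\Big\{2\Big(B-\frac{A\nabla k}\kappa\Big)\cdot Y+\hat G^2(\kappa-\hat M)^2\Big(1+\frac\mu\kappa\Big)+\hat G^2(\kappa-2\hat M)(\mu-\kappa)\Big\},
\end{equation}
and
$$E_\iota=\frac{4c_0}\eps\,\E\int_0^T\Big\la\nu^K,\int\psi_\iota(\cdot-\zeta)|B(\cdot)-B(\zeta)|\,d\zeta\Big\ra dt+o(1).$$
The term $o(1)$ does not depend on $\tau$ and vanishes as $\iota\to0$ with the other parameters fixed.
\end{prop}

\begin{proof}
We apply Lemma \ref{lem:ito} to \eqref{dF} stopped at $\tau$, and pair each term with $1-2k$. The last term contributes at most $E_K$. For any locally bounded $H(\xi)$, the commutator $[H\nabla f^K]-H\nabla F$ tends to $0$ in $L^1(Q)$ as $\iota\to0$, uniformly in $(\omega,t)$. We absorb such commutators in $o(1)$.

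The flux terms give $2\int(\kappa[B\cdot\nabla f^K]-\nabla k\cdot[B\nu^K])$. This is $2\int B\cdot Y$, up to errors contained in $E_\iota$.

The diffusion and the kinetic measure give $2\int\nabla k\cdot[A\nabla f^K]\,dt-2\int\kappa[Km]$. Let $\Pi=[\sigma\nabla f^K]$. By \eqref{par},
$$[Km]\ge\sup_e\big(2e\cdot\Pi-|e|^2\mu\big)\,dt .$$
In particular $\Pi=0$ a.e.\ where $\mu=0$. Recall that $\kappa\ge0$, and choose $e=\sigma\nabla k/\kappa$ where $\kappa>0$. With $\mu/\kappa:=1$ off $\cI$, the two terms are bounded by the integral of
$$2\nabla k\cdot[A\nabla f^K]-4\sigma\nabla k\cdot\Pi+2\frac\mu\kappa|\sigma\nabla k|^2 .$$
Up to commutators, this equals $-2\kappa^{-1}A\nabla k\cdot Y$ on $\cI$ and $0$ off $\cI$.

The term $-\frac12\partial_\xi S$ gives $\int\kappa S$. We bound the second-order term by Lemma \ref{lem:proj}(3) with $\eta=\hat M\hat g$. With $\tilde\Sigma=\Sigma-\hat g\mu$, the two together are at most the integral of
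\begin{multline*}
\kappa S-2\hat M\hat g\cdot\Sigma+\hat M^2\hat G^2\\
=\kappa\tilde S+2(\kappa-\hat M)\hat g\cdot\tilde\Sigma+\hat G^2\big((\kappa-\hat M)^2+(\kappa-2\hat M)(\mu-\kappa)\big).
\end{multline*}
Off $\cI$ only $\kappa\tilde S$ remains. On $\cI$, the Cauchy--Schwarz inequality gives $|\tilde\Sigma|^2\le\mu\tilde S$. The middle term is therefore at most $\kappa\tilde S+\hat G^2(\kappa-\hat M)^2\mu/\kappa$.
\end{proof}

\subsection{The occupation estimate}
Neither (H1) nor (H2) is needed here.

\begin{thm}\label{thm:occ}
Let $\theta\in C_c^\infty(\R;[0,\frac14])$ be supported in $\{K=1\}$. Let $M_0\ge6$ and $M_0^{-1}\le\eps\le1$. Let $G_*,B_*,A_*$ bound $G,|B|,|A|$ for $\xi$ within distance $3\eps$ of $\supp K$. Then
\begin{equation}\label{occ}
\occ(G^2\theta)\le C\Big(G_*^2M_0\|\theta\|_{L^1}+\eps^2+\frac{R+E_K+G_*^2\|K'\|_\infty+B_*/\eps}{M_0}+\frac{A_*}{M_0^2\eps^2}\Big),
\end{equation}
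where $C$ depends only on $N$, $T$ and the Lipschitz constant of $g$. In particular,
\begin{equation}\label{occ2}
\occ(G^2\ind_{\xi\in E})\le C_\ell|E|^{2/5}\qquad\text{for all Borel sets }E\subset(-2^\ell,2^\ell),
\end{equation}
so the $\xi$-marginal of $G^2\occ$ has a density in $L^{3/2}_{\rm loc}$.
\end{thm}

\begin{proof}
Take $\gamma=0$, $M=M_0(1-\theta)$, $\hat g=g(\hat p)$, and $\hat M=M_0$ on $\cI$. Blocks have length at most $4\eps/3$ and meet the support of $\mu$. Thus \eqref{tS} gives $\int\kappa\tilde S\le C(M_0\eps^2+G_*^2\|K'\|_\infty)$. Since $\int|Y|\le C/\eps$, the term of \eqref{R} containing $Y$ is at most $C(B_*/\eps+A_*/(M_0\eps^2))$. Also $E_\iota\le CB_*/\eps+o(1)$.

On a block, $\kappa=M$ and $(\mu-\kappa)_I=0$. The last two terms of \eqref{R} therefore have average at most
$$\hat G^2\Big(\tfrac14M_0^2\theta+\tfrac13M_0\theta\mu-M_0\theta(\mu-\kappa)\Big)_I\le\hat G^2\Big(\tfrac54M_0^2\theta-\tfrac23M_0\theta\mu\Big)_I .$$
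Off $\cI$ we have $\mu\le M_0$, so $\frac54M_0^2\theta-\frac23M_0\theta\mu\ge0$ there. We may thus extend the integral of this expression from $\cI$ to $Q$. Now use $\cH(F(T))\ge0$, $\cH(F_0)\le CR$ and $\hat G^2\ge\frac12G^2-C\eps^2$. Dividing by $M_0$ and letting $\iota\to0$ gives \eqref{occ}.

For an open set $E$ of small measure, take $K=K_\ell$, $\theta\uparrow\frac14\ind_E$, $M_0=|E|^{-3/5}$ and $\eps=M_0^{-1/3}$. This gives \eqref{occ2} for such $E$. The general case follows by outer regularity.
\end{proof}

\section{Well-posedness}\label{sec:wp}

In this section (H1) or (H2) is assumed. In both cases $B$ is continuous at each point of $\cZ$.

\subsection{Uniqueness}

\begin{prop}\label{prop:red}
Let $(\nu,m)$ be a generalized solution. There are $\ell_j\to\infty$ and $\eps_j,\iota_j,a_j\to0$ such that the corresponding processes $F_j=[f^{K_{\ell_j}}]$ satisfy, for all stopping times $\tau\le T$,
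\begin{equation}\label{red}
\E\int F_j(\tau)(1-F_j(\tau))\le\int f_0(1-f_0)+a_j .
\end{equation}
Consequently $\E\int f(t)(1-f(t))\le\int f_0(1-f_0)$ for a.e.\ $t$.
\end{prop}

\begin{proof}
Fix $\ell$ and $\lambda\in(0,1)$, and take $K=K_\ell$ and $R=2^{\ell+1}+2$. Constants $C_0$ depend on $\ell$ and the coefficients. Constants $C$ may also depend on $\lambda$ and on the cutoff $\chi$ below, but not on $\eps$ or $\iota$.

\emph{Step 1: the parameters.} Under (H1), take a small $s>0$ and a smooth $\chi:\bar Q\to[0,1]$ that equals $1$ on $\{G\ge s\}$ and $0$ on $\{G\le s/2\}$. Put
$$D=1,\qquad w=\lambda\chi+\lambda^{-1}(1-\chi),\qquad c=\chi/G^2 .$$
For small $s$, the flux is $\frac12$-H\"older with constant $C_0$ near the $\xi$-projection of $\supp(1-\chi)$.

Under (H2), the function $G$ is comparable on $\bar Q$ to $d(\xi)=\max_xG(x,\xi)$. Let $L\ge1$ be a Lipschitz constant of $g$. For $s=s(\eps)\in(0,\eps)$, to be chosen in Step 4, put
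$$\chi=1,\qquad D(\xi)=\int\psi_1\Big(\frac{2L(\xi-\zeta)}{d(\zeta)+s}\Big)d\zeta,\qquad w=\lambda,\qquad c=\frac1{G^2+s^2}.$$
Then $D$ is comparable to $d+s$, and $|D'|+D|D''|\le C_0$.

In both cases $G\le C_0D$ and $|c|+|\nabla c|\le CD^{-2}$. Define
$$M=\frac w{\eps^2D^2},\qquad B_1(\xi)=(B*\psi_{\sqrt\eps D(\xi)})(\xi),\qquad\beta=B-B_1,\qquad\gamma=2\beta\,(c*\varrho_\eps).$$
Then \eqref{struct} holds with $C_*$ independent of $\eps$, and $|\gamma|+|\nabla\gamma|\le C|\beta|D^{-2}$.

By Lemma \ref{lem:proj}, a block has extent at most $C\eps^2D^2$ in $\xi$ and $C\eps^2$ in $x$. Let $\hat M=M(\hat p)$ on $\cI$. On each block, $D$ is constant up to a factor $2$ and
\begin{equation}\label{small}
|M-\hat M|\le C\eps^2M,\qquad|\kappa-\hat M|\le C\eps(\eps+|\beta|)M,\qquad D^2\operatorname{osc}_I\partial_\xi M\le C\eps^2M .
\end{equation}

\emph{Step 2: the variance term.} Let $\eps$ be small and $\iota\le\eps^2\min D$. On the support of a mollifier centred at a point with endpoint $\hat p$, we have $|g-g(\hat p)|\le C_0\eps D(\hat p)$. Put $\hat g=g(\hat p)$ if $G(\hat p)$ exceeds this bound, and $\hat g=0$ otherwise. Then on that support
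$$|g-\hat g|\le C_0\eps D\,\ind_{G>0},\qquad|\hat G^2-G^2|\le C_0\eps D^2 .$$
Moreover $[\nu']\le2^{1-\ell}\varrho_\eps*\nu(|\xi|\ge2^\ell)$. Using \eqref{tS}, $\kappa\le2M$ and $\int\kappa\,d\xi=1$, we obtain
\begin{equation}\label{var}
2\int_Q\kappa\tilde S\le C_0\int_Qw\,[\ind_{G>0}K\nu]+C_1\la\nu,|\xi|\ind_{|\xi|\ge2^\ell}\ra ,
\end{equation}
where $C_1$ depends only on $g$.

\emph{Step 3: the other noise terms.} By \eqref{small} and $\hat G^2M\le C\eps^{-2}$,
$$\hat G^2(\kappa-\hat M)^2(1+\mu/\kappa)\le C(\eps+|\beta|)(\kappa+\mu).$$
For the last term of \eqref{R} we use the identities
$$\kappa-2\hat M=\gamma\cdot\nabla k+M-2\hat M,\qquad\mu-\kappa=-Zr+\gamma\cdot\nabla r,\qquad Y=\kappa\nabla r-(\mu-\kappa)\nabla k .$$
Integrating $Zr$ by parts along the block, with $\partial_\xi J=J\diver\gamma$, gives
\begin{multline}\label{twist}
\big((\kappa-2\hat M)(\mu-\kappa)\big)_I=-(\gamma\cdot Y)_I\\
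+\big((\kappa+M-2\hat M)\gamma\cdot\nabla r+r\,ZM+(M-2\hat M)\,r\diver\gamma\big)_I .
\end{multline}
Here $|\kappa+M-2\hat M|\le C\eps M$ and $|\nabla r|\le C/\eps$. Since $(r)_I=0$, we also have $|(r\partial_\xi M)_I|\le\operatorname{osc}_I\partial_\xi M$. After multiplication by $\hat G^2$, the second line of \eqref{twist} is thus at most $C((\eps+|\beta|)\kappa)_I$.

\emph{Step 4: the flux.} The flux term and the first term on the right of \eqref{twist} combine to $\int_\cI(2B-\hat G^2\gamma)\cdot Y$. Put
$$\Lambda=\chi B_1+(1-\chi)\,B*\psi_{\lambda\eps^2},\qquad\Delta=B-\Lambda-G^2c\beta .$$
Then
$$2B-\hat G^2\gamma=2\Lambda+2\Delta+O(C\eps|\beta|),\qquad|Y|\le C_0\eps^{-1}(\kappa+\mu).$$

Under (H1), $\Delta=(1-\chi)(B-B*\psi_{\lambda\eps^2})$, so $|\Delta|\le C_0\sqrt\lambda\,\eps$. Under (H2), $\Delta=\beta s^2/(G^2+s^2)$, which tends to $0$ uniformly as $s\to0$ with $\eps$ fixed. Indeed, it is $O(s)$ on $\{d\ge\sqrt s\}$. On $\{d<\sqrt s\}$ we have $\beta\to0$ uniformly, because $B$ is continuous at the points of the compact set $\cZ\cap[-R,R]$. We choose $s(\eps)$ so that again $|\Delta|\le\sqrt\lambda\,\eps$.

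For $\Lambda$ we use the identity $Y=\partial_\xi(r\nabla F)+\nabla(r\mu)$. It gives
$$\Big|\int_Q\Lambda\cdot Y\Big|\le\int_\cI\Big(\frac{c_0}\eps|\partial_\xi\Lambda|+\mu|\diver\Lambda|\Big).$$
We have
$$|\diver\Lambda|\le C\eps^{1/4},\qquad|\partial_\xi\Lambda|\le\frac C{\sqrt\eps D}+\frac{C_0(1-\chi)}{\sqrt\lambda\,\eps},\qquad 1-\chi\le\lambda w .$$
Since $\kappa\ge M/2$ on $\cI$, we conclude that
$$\int_\cI(2B-\hat G^2\gamma)\cdot Y\le\int_\cI\big(C_0\sqrt\lambda+C\eps^{1/4}+C|\beta|\big)(\kappa+\mu).$$

\emph{Step 5: the diffusion.} Let $A_1=A*\psi_{\sqrt\eps}$, and let $V=A_1(\hat p)(\nabla F)_I/\hat M$, which is constant on each block. Lemma \ref{lem:proj}(2) and \eqref{small} give
$$\Big|\frac{A\nabla k}\kappa-V\Big|\le\frac{C_0|A-A_1|+C\eps}{\eps M},\qquad|(Y)_I|\le C\hat M .$$
In particular $|V\cdot(Y)_I|\le C/\eps\le C\eps\hat M$. Therefore
$$\Big|\int_\cI\frac{A\nabla k}\kappa\cdot Y\Big|\le\int_\cI\Big(C_0\frac{D^2}w|A-A_1|+C\eps\Big)(\kappa+\mu).$$

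\emph{Step 6: conclusion.} The $\xi$-marginal of $\occ\ind_{G>0}$ is absolutely continuous by Theorem \ref{thm:occ}, and $B$ is continuous at the points of $\cZ$. Hence $\occ$-a.e.\ $\xi$ is a Lebesgue point of $B$. We can thus choose $\iota=\iota(\eps)$ with $E_\iota\le\eps$.

The measures $\pi_\eps=\E\int_0^T\ind_\cI(\kappa+\mu)\,dt$ on $Q$ have mass at most $2T|\T|$. Let $b_\eps(\xi)\ge0$ be uniformly bounded on $(-R,R)$ and tend to $0$ a.e. We claim that
\begin{equation}\label{equi}
\pi_\eps(b_\eps\ind_{G\ge s'})\to0\qquad\text{for every }s'>0 .
\end{equation}
On a block, $\kappa\le C(\mu)_I$ and $J$ is constant up to a factor $2$. For small $\eps$ the left-hand side is therefore at most
$$C\,\E\int_0^T\int_{\{G\ge s'/2\}}\mu\,(b_\eps+b_\eps^*)\,dx\,d\xi\,dt ,$$
where $b_\eps^*$ is the Hardy--Littlewood maximal function. The $\xi$-marginal of $\E\int\mu\,dt$ on $\{G\ge s'/2\}$ is bounded in $L^{3/2}$ by Theorem \ref{thm:occ}, and $b_\eps^*\to0$ in $L^3$. This proves \eqref{equi}.

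Apply \eqref{equi} to $|\beta|$ and to $|A-A_1|$. On $\{G<s'\}$, for small $s'$ and $\eps$, the function $|\beta|$ is arbitrarily small and $D^2/w\le\lambda$. Hence
$$\pi_\eps(|\beta|)\to0,\qquad\limsup_{\eps\to0}\pi_\eps\big(D^2w^{-1}|A-A_1|\big)\le C_0\lambda .$$
Also $\dist(F_0,\mathcal K)^2\le|\cI|\le C\eps^2$. We insert these bounds and \eqref{var} in Proposition \ref{prop:basic}. Uniformly in $\tau$,
\begin{multline*}
\E\int F(\tau)(1-F(\tau))\le\int F_0(1-F_0)+o_\eps(1)+C_0\sqrt\lambda\\
+C_0\lambda^{-1}\occ(\{G>0,\ \chi<1\}\cap\bar Q)+E_{K_\ell}+C_1\occ(|\xi|\ind_{|\xi|\ge2^\ell}).
\end{multline*}
The last two terms vanish as $\ell\to\infty$, by \eqref{decay} and the finite first moment. The term containing $\chi$ is zero under (H2) and vanishes as $s\to0$ under (H1). We choose $\ell$, $\lambda$, $\chi$ and $\eps$ in this order. Since $F_0-f_0\to0$ in $L^1(\T\times\R)$, we obtain \eqref{red}. The last assertion follows from Fatou's lemma.
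\end{proof}

\begin{thm}[Comparison principle]\label{thm:uniq}
A generalized solution with datum $\ind_{u_0>\xi}$ is a kinetic solution. Any two kinetic solutions satisfy the inequality in \eqref{contr} for a.e.\ $t$.
\end{thm}

\begin{proof}
In the first case Proposition \ref{prop:red} gives $f(1-f)=0$. For the second assertion, note that Definition \ref{def} is linear in $(\nu,m)$. Hence $f=\frac12(\ind_{u_1>\xi}+\ind_{u_2>\xi})$ is a generalized solution, and $\int f(1-f)\,d\xi=\frac14|u_1-u_2|$. It follows that
$$\E\|u_1(t)-u_2(t)\|_{L^1}\le\|u_{1,0}-u_{2,0}\|_{L^1}.$$
It remains to add the identity $\E\int(u_1-u_2)(t)=\int(u_{1,0}-u_{2,0})$.
\end{proof}

\subsection{Existence}
Let $B_n,\sigma_n\in C_c^\infty$ be locally bounded uniformly in $n$, with $\sigma_n$ symmetric and positive semidefinite. Suppose that $B_n\to B$ and $\sigma_n\to\sigma$ a.e., and that $B_n(\xi_n)\to B(\xi)$ whenever $\xi_n\to\xi\in\cZ$. Truncation and mollification produce such sequences. Let $u_0^n$ be $u_0$ truncated at height $n$.

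For smooth compactly supported coefficients, Lipschitz $g$ and bounded data, \cite[Theorem 2.7]{DHV} provides a kinetic solution with continuous paths in $L^p$, which lies in $L^p(\Omega;L^\infty(0,T;L^p))$ for every $p<\infty$. Let $(u_n,m_n)$ be this solution for the data $(B_n,\sigma_n^2,g,u_0^n)$.

\begin{thm}\label{thm:ex}
The sequence $u_n$ converges in $L^1(\Omega\times(0,T)\times\T)$ to a kinetic solution of \eqref{eq}. This solution has a.s.\ continuous paths in $L^1(\T)$ and satisfies \eqref{Lp}.
\end{thm}

\begin{proof}
We work on a time interval larger than $[0,T]$ and restrict at the end.

\emph{Step 1: bounds.} Let $\Psi$ be smooth and convex with $\Psi''\in C_c$. Testing with $\Psi'K_\ell$ and using \eqref{decay} gives
\begin{multline}\label{ent}
\int\Psi(u_n(t))+m_n(\ind_{[0,t]}\Psi'')=\int\Psi(u_0^n)+\int_0^t\!\!\int\Psi'(u_n)g(x,u_n)\,dx\,dW\\
+\frac12\int_0^t\!\!\int\Psi''(u_n)G^2(x,u_n)\,dx\,ds .
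\end{multline}
By approximation, this extends to $\Psi''$ of polynomial growth. If $(1+|\xi|)|\Psi'|+(1+\xi^2)\Psi''\le C\Psi$, the Burkholder--Davis--Gundy and Gronwall inequalities give, as in \cite{GH},
\begin{equation}\label{mom}
\E\sup_t\Big(\int\Psi(u_n(t))\Big)^q+\E\,m_n(\Psi'')^q\le C_q\Big(\int\Psi(u_0^n)\Big)^q .
\end{equation}
The choice $\Psi=(1+\xi^2)^{p/2}$ gives \eqref{Lp} for $u_n$. For $p=1$ it also bounds $m_n$ in $L^2(\Omega)$ on bounded sets.

Let $\Psi_\ell$ be even, with $\Psi_\ell(0)=0$ and
$$\ind_{2^\ell\le|\xi|\le2^{\ell+1}}\le2^\ell\Psi_\ell''\le\ind_{2^{\ell-1}\le|\xi|\le2^{\ell+2}} .$$
For a sparse enough sequence $\ell_i$, the function $\Psi=(1+\xi^2)^{1/2}+\sum_i\Psi_{\ell_i}$ is superlinear, is allowed in \eqref{mom}, and satisfies $\int\Psi(u_0)<\infty$. Hence $(u_n)$ is uniformly integrable. Now \eqref{ent} with $\Psi_\ell$ shows that \eqref{decay} holds uniformly in $n$. So does \eqref{occ2}.

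\emph{Step 2: the limit.} Along a subsequence, $\ind_{u_n>\xi}$ converges weakly$^*$ to the function $f$ of a predictable Young measure $\nu$. Likewise, $m_n$ converges weakly$^*$ in $L^2(\Omega;\text{measures})$, on bounded sets, to an adapted measure $m$. The properties \eqref{decay} and \eqref{occ2} are inherited.

All terms of \eqref{par} and \eqref{kin} converge weakly in $L^2(\Omega)$. This is immediate except for $\la\delta_{u_n},B_n\cdot\nabla\varphi\ra$. For that term let $B^i=B*\psi_{1/i}$, and let $\occ_n$ be the occupation measure of $u_n$. For large $i$ and $n$, the difference $B_n-B^i$ is uniformly small near $\cZ\cap[-R,R]$. On the rest of $[-R,R]$ it is small in $L^3$, and there the marginals of $\occ_n$ are bounded in $L^{3/2}$. Thus
$$\lim_{i\to\infty}\limsup_{n\to\infty}\occ_n\big(|B_n-B^i|\ind_{|\xi|\le R}\big)=0 .$$
The same holds for $\occ$ and $B-B^i$, and for the continuous function $B^i$ we may pass to the limit.

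So $(\nu,m)$ is a generalized solution. By Theorem \ref{thm:uniq}, $f=\ind_{u>\xi}$, where $u$ is the unique kinetic solution. Weak convergence of indicator functions to an indicator function is locally strong. With uniform integrability, this gives $u_n\to u$ in $L^1$ for the whole sequence. The bounds \eqref{Lp} and \eqref{mom} pass to $u$.

\emph{Step 3: continuity.} By \eqref{kin}, a.s.\ the function $f$ has essential weak$^*$ one-sided limits $f^\pm(t)$ at every $t$, where we set $f^-(0)=f_0$. They satisfy $f^+(t)-f^-(t)=\partial_\xi m_t$ with $m_t=m(\{t\}\times\cdot)$. By \eqref{mom} they come from Young measures with uniformly integrable first moments.

Apply \eqref{red} at the first time at which $\int F_j(1-F_j)$ exceeds $\sqrt{a_j}$. This shows that $\sup_t\int F_j(1-F_j)\to0$ in probability, and so a.s.\ along a subsequence. Since $F_j(t\pm)\to f^\pm(t)$ locally in $L^1$, Fatou's lemma shows that a.s., for all $t$, $f^\pm(t)=\ind_{u^\pm(t)>\xi}$ for some $u^\pm(t)$. As in Step 2, it follows that $u^+$ is c\`adl\`ag in $L^1$ with left limits $u^-$.

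Finally, test $f^+-f^-=\partial_\xi m_t$ with $\phi(x)K_\ell(\xi)$. We let $\ell\to\infty$ along a sequence for which the convergence in \eqref{decay} is almost sure. This gives $u^+=u^-$ for all $t$. Then $\partial_\xi m_t=0$, and the decay forces $m_t=0$.
\end{proof}

By continuity and Fatou's lemma, the comparison in Theorem \ref{thm:uniq} holds for every $t$. This completes the proof of Theorem \ref{thm:main}.

\section{Non-uniqueness}\label{sec:non}

We prove Theorem \ref{thm:non} for $N=2$. For $N>2$, let everything be independent of $x_3,\dots,x_N$.

The flux will be concentrated on narrow windows of values that accumulate at $0$. Mass can descend from $u=1$ to $u=-1$ through these windows, along channels that accumulate at a fractal curve. The noise switches each window off in the gap at the end of its channels. We truncate the construction at generation $n$, with the last windows either on or off, and show that the two limits differ.

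\subsection{The coefficients}
Let $j_0$ be a large integer. Unless stated otherwise, constants do not depend on $j_0$, $j$ or $n$. Put $h_0=\frac12$ and, for $j\ge0$,
\begin{gather*}
\tau_j=2^{-j-j_0},\qquad\eta_j=(j+j_0)^{-2},\qquad p_j=\prod_{i<j}\tau_i,\qquad w_j=\tfrac14\eta_j^2\tau_jh_j,\qquad h_{j+1}=\tfrac18w_j,\\
\lambda_j=\frac{p_j}{w_j},\qquad\delta_j=w_j^2\lambda_j^{-6},\qquad\omega_j^+=p_j\prod_{i<j}(1+2\eta_i),\qquad\omega_j^-=2p_j\prod_{i<j}(1-2\eta_i).
\end{gather*}
Then $p_j\le\omega_j^+\le1.1p_j$, $\ 1.8p_j\le\omega_j^-\le2p_j$, $\ w_j\le\eta_j^2p_{j+1}$ and $\lambda_j\ge1/\tau_j$. As $j\to\infty$, $\log\lambda_j=O(j\log j)$, while $\log(1/p_j)$ is of order $j^2$. Hence
\begin{equation}\label{scal}
\delta_j=p_j^{2+o(1)} .
\end{equation}

Let $e_j=(1,0)$ for even $j$ and $e_j=(0,1)$ for odd $j$. An \emph{edge of generation $j$} is a segment with extent $h\in[h_j,2h_j]$ along $e_j$ and extent $\tau_jh$ along $e_{j+1}$. Let $\Gamma_0$ be a closed zigzag of edges of generation $0$ in $\{0\le x_1\le1\}$ that is a graph over $x_2$. Its left side is called positive and its right side negative.

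Suppose that $\Gamma_j$ has been defined. For each of its edges of generation $j$, choose Cartesian coordinates $(y,z)$, parallel to the axes, in which the edge is $\{0\le y\le h,\ z=\tau_jy\}$ and the positive side lies below. With $d=z-\tau_jy$, the \emph{lens} and the \emph{box} of the edge are
$$\{|d|<\eta_j\tau_j\min(y,h-y)\}\qquad\text{and}\qquad\{\eta_jh<y<(1-\eta_j)h,\ |d|<2w_j\}.$$
The box is at distance at least $w_j$ from the complement of the lens. To obtain $\Gamma_{j+1}$, replace the part of each edge inside its box by a row of congruent triangular teeth based on that part. The teeth form a graph over $y$, and we choose their number so that their sides are edges of generation $j+1$. The two end pieces of the old edge are called \emph{remnants of generation $j$}.

The new lenses lie in the rectangles spanned by the new edges. They are therefore disjoint and lie in the part $\{|d|<w_j\}$ of the box. Let $L_j$ be the union of the lenses of generation $j$. By induction, the edges of generation $j$ have total extent at most $2\pi/p_j$ along $e_{j+1}$. The remnants of generation $j$ thus have total length at most $C\eta_j/p_{j+1}$.

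Define the values $v(j,\pm,e_j)=\pm5w_j$ for $j\ge0$ and $v(j,\pm,-e_j)=\pm6w_j$ for $j\ge1$. Summing over these values, put
\begin{gather*}
B_n(\xi)=\tau_0^2(\xi^3,\xi^4)+\sum_{j\le n,\ \pm,\ e}\omega_j^\pm\,e\,\Big(1-\frac{|\xi-v(j,\pm,e)|}{\delta_j}\Big)^+,\\
g_n(x,\xi)=\sum_{j\le n}\min\big\{\dist(x,L_j^c),\ \dist(|\xi|,(3w_j,8w_j)^c)\big\}.
\end{gather*}
We refer to the polynomial in $B_n$ as the \emph{background}, to the other summands as \emph{tents}, and to their supports as \emph{windows}. The limits $B=\lim B_n$ and $g=\lim g_n$ are uniform. The functions $g_n$ and $g$ are uniformly Lipschitz. The windows are disjoint, so \eqref{scal} shows that $B\in C^\alpha_{\rm loc}$ for every $\alpha<\frac12$.

We now define piecewise constant functions $U_n(t,x)$ for $t\le T=\frac1{10}$. On the strip $-1-t/2<x_1<\frac32+5t$, let $U_0=v(0,\pm,e_0)$ on the positive and negative side of $\Gamma_0$, respectively. Let $U_0=-1$ for $\frac32+5t<x_1<\pi-5t$, and $U_0=1$ on the rest of the torus. Outside $L_j$, let $U_{j+1}=U_j$. In a lens of generation $j$ with $z$-direction $e$, let $U_{j+1}=v(j+1,\pm,e)$ on the positive and negative side of $\Gamma_{j+1}$. The functions $U_n(0)$ converge uniformly, and $u_0$ is their limit.

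Each $B_n$ is locally Lipschitz, so Theorem \ref{thm:main} applies. Let $u_n^{\rm on}$ and $u_n^{\rm off}$ be the solutions with flux $B_n$, datum $U_n(0)$, and noise $g_{n-1}$ and $g_n$, respectively. The identity \eqref{ent} holds for them. It shows that they are bounded by $1$, and that their kinetic measures are carried by $\{|\xi|\le1\}$ and bounded in $L^2(\Omega)$. In particular, test functions need not have compact support in $\xi$.

\subsection{The last windows switched on}

\begin{lemma}\label{lem:on}
We have $u_n^{\rm on}\le U_n$.
\end{lemma}

\begin{proof}
Consider a jump of $U_n$ from $U_+$ down to $U_-$. Let $(n_t,n_x)$ be a space-time normal pointing towards $U_-$, and put $\Phi(\xi)=n_t\xi+n_x\cdot B_n(\xi)$. We claim that
\begin{equation}\label{jump}
\Phi(\xi)\le\Phi(U_-)\qquad\text{for }U_-\le\xi\le U_+ .
\end{equation}
At the three moving jumps, $\Phi$ equals $\frac12\xi+B_n\cdot e_0$, $\ -5\xi+B_n\cdot e_0$ and $-5\xi-B_n\cdot e_0$. There \eqref{jump} follows from $\omega_0^+=1$, $\omega_0^-=2$ and the smallness of $w_0$ and $\tau_0$.

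At a stationary jump, $U_-$ is the peak of a tent. We compare the normal flux of that tent with those of the other tents between $U_-$ and $U_+$. The opposite tent of the same sign and generation has negative normal flux and can be ignored. Take $n_x=(-a,1)$ in the coordinates $(y,z)$ of the relevant edge. There are four cases.
\begin{itemize}
\item On the lower wall of a lens of generation $j$, $a=\tau_j(1\pm\eta_j)$. The tent at $U_-$ gives $\omega_{j+1}^+=\omega_j^+\tau_j(1+2\eta_j)$. The others give at most $\omega_j^+\tau_j(1+\eta_j)$.
\item On the upper wall, the tent at $U_-$ gives at least $\omega_j^-\tau_j(1-\eta_j)$. The others give at most $\omega_{j+1}^-=\omega_j^-\tau_j(1-2\eta_j)$.
\item On a remnant of generation $j-1$, the tent at $U_-$ gives $\omega_j^-$. The others give at most $\omega_j^+$, since finer tents have height at most $2p_{j+1}$.
\item On an edge of generation $j=n$, the tent at $U_-$ gives $\tau_n\omega_n^-$. The others give at most $\tau_n\omega_n^+$, since $B_n$ has no finer tents.
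\end{itemize}
In each case the gap is at least $w_j$, and the tent at $U_-$ has normal slope at least $1$. Since $|U_\pm|\le6w_j$, the background has Lipschitz constant at most $Cw_j^2$ on $[U_-,U_+]$. This proves \eqref{jump}.

The distribution $(\partial_t+B_n'\cdot\nabla)\ind_{U_n<\xi}$ is carried by the jumps, with density $\Phi'(\xi)\ind_{U_-<\xi<U_+}$. By \eqref{jump}, its pairing with any nonnegative smooth function that is nonincreasing in $\xi$ is nonpositive.

Now test \eqref{kin} for $u_n^{\rm on}$ with $\varphi=[\ind_{U_n<\xi}]$, and let the constants depend on $n$. The kinetic measure has a favourable sign, since $\partial_\xi\varphi\ge0$. Commuting $B_n'\in BV_{\rm loc}$ with the mollifier costs $C\iota/\eps$. By construction $g_{n-1}(x,U_n(t,x))=0$, so the It\^o term is at most $C(\eps^2+\iota^2)/\iota$. Taking $\iota=\eps^{3/2}$ and $\eps\to0$ gives $\E\int(u_n^{\rm on}(t)-U_n(t))^+\le0$.
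\end{proof}

\subsection{The last windows switched off}
Let $P_j$ be the part of $\{-3<x_1<\frac32\}$ on the positive side of $\Gamma_j$. Outside the boxes of generation $j$, put $\zeta_j^\pm=\ind_{P_j}$. Inside such a box, let $\zeta_j^\pm$ be the continuous piecewise affine functions of $d$ defined as follows. The function $\zeta_j^+$ falls from $1$ to $0$ on $[-2w_j,-w_j]$, the function $\zeta_j^-$ falls from $1$ to $0$ on $[w_j,2w_j]$, and both are constant elsewhere. Generation $j+1$ changes nothing outside the parts $\{|d|<w_j\}$ of the boxes. Therefore
$$\zeta_j^+\le\zeta_{j+1}^+\le\zeta_{j+1}^-\le\zeta_j^- .$$

Let $\zeta(x,\xi)=\zeta_0^\pm(x)$ for $\pm\xi\ge2w_0$, and $\zeta(x,\xi)=\zeta_j^\pm(x)$ for $\pm\xi\in[2w_j,9w_j]$ and $1\le j\le n$. In the gaps, interpolate linearly in $\xi$. Put $\varphi_n=\zeta_*(x_1)\zeta$, where $\zeta_*$ is smooth and increases from $0$ to $1$ on $[-3,-2]$. Then $0\le\varphi_n\le1$ and $\partial_\xi\varphi_n\le0$, and $\varphi_n$ converges a.e.\ to some $\varphi$. For a solution $u$ define
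$$I_n(u,t)=\E\la\ind_{u(t)>\xi}-\ind_{U_n(0)>\xi},\varphi_n\ra .$$
On the support of $\varphi_n$ we have $U_n(t)\le U_n(0)$. On the strip $-1-t/2<x_1<-1$ we have $\varphi_n=1$, and there $U_n$ has dropped from $1$ to $5w_0$. Lemma \ref{lem:on} thus gives
\begin{equation}\label{on}
I_n(u_n^{\rm on},t)\le-3t .
\end{equation}

\begin{lemma}\label{lem:off}
We have $I_n(u_n^{\rm off},t)\ge-C/j_0$ for $t\le T$.
\end{lemma}

\begin{proof}
We first estimate the time spent in the windows of generation $j\le n$. Consider the positive ones, the negative ones being symmetric. Apply \eqref{occ} with $R=2$, with $K=1$ on $[2w_j,9w_j]$, $\supp K\subset[w_j,10w_j]$ and $|K'|\le C/w_j$, and with
$$\theta=\tfrac14\text{ on the windows},\qquad\|\theta\|_{L^1}\le C\delta_j,\qquad\eps=w_j/\lambda_j,\qquad M_0=\lambda_j^4/w_j^2 .$$
We may take $G_*=3w_j$ and $B_*=Cp_j$. The noise vanishes on $\supp K'$, so \eqref{ent} gives $E_K\le C$. We obtain $\occ(G^2\theta)\le Cw_j^2\lambda_j^{-2}$. Since $g_n\ge w_j$ when $x$ is in a box and $\xi$ is in a window of generation $j$,
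\begin{equation}\label{leak}
\occ(\text{boxes}\times\text{windows of generation }j)\le C\lambda_j^{-2}.
\end{equation}

We test \eqref{kin} with a mollification of $\varphi_n$, which we then remove. The kinetic measure contributes a nonnegative amount to $I_n$. The It\^o term vanishes, because $\partial_\xi\varphi_n=0$ near the support of the noise. It remains to bound the flux terms from below.

The function $\zeta_j^\pm$ has total variation at most $C/p_{j+1}$, and $w_{j-1}\le p_j$. The background therefore costs at most
$$C\tau_0^2\Big(\frac1{p_1}+\sum_{j\ge1}\frac{p_j^3}{p_{j+1}}\Big)\le C\tau_0 .$$

A tent $H$ of generation $j$ contributes $\E\int\!\!\int H(u)\cdot\nabla(\zeta_*\zeta_j^\pm)$. The part containing $\zeta_*'$ is nonnegative for $j=0$, and at least $-Cp_j$ for $j\ge1$. The absolutely continuous part of $\nabla\zeta_j^\pm$ is carried by the boxes and bounded by $C/w_j$. By \eqref{leak} it costs at most $C\lambda_j^{-1}$.

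The jump part of $\nabla\zeta_j^\pm$ costs at most $Cp_j\int|e_j\cdot n_x|$, where the integral is over the jump set and $n_x$ is its unit normal. This set has three parts. The end pieces of the edges of generation $j$ cost $C\eta_j$. The ends of the boxes cost $C\eta_j^2$. The remnants of generations $i<j$ cost $C\sum_{i<j}\eta_ip_j/p_{i+1}$.

Summing over $j$, the total cost is at most $C\big(\tau_0+\sum_j(\lambda_j^{-1}+\eta_j)\big)\le C/j_0$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:non}}
Fix $j_0$ so large that $C/j_0<T$ in Lemma \ref{lem:off}.

We use the following form of the averaging lemma \cite{DLM,PS}. Let $b$ be smooth on an interval $I$, and suppose that $\{\xi\in I:a+b(\xi)\cdot n=0\}$ is a null set for all $(a,n)\ne0$. Consider a bounded family in $L^\infty$ of functions $h(t,x,\xi)$ with a common compact support, on which $\xi\in I$. If $(\partial_t+b\cdot\nabla)h$ is bounded in $W^{-s,p}_{t,x}W^{-2,p}_\xi$ for some $s<1<p\le2$, then the averages $\int h\,d\xi$ are relatively compact in $L^1$.

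Let $u_n$ be either of the two sequences. Let $I$ be a compact interval that contains neither $0$ nor a corner of a tent. For large $n$ we have $B_n=B$ on $I$, and $\det(B'',B''')=72\tau_0^4\xi^2\ne0$ there. So $b=B'$ satisfies the hypothesis. For $\phi\in C_c^\infty(I)$,
$$(\partial_t+b\cdot\nabla)(\phi\ind_{u_n>\xi})=\phi\,\partial_\xi\big(m_n-\tfrac12G_n^2\delta_{u_n}\big)+\partial_t\int_0^t\phi\,G_n\delta_{u_n}\,dW ,$$
where $G_n$ is the noise coefficient of $u_n$. The measures are bounded in expectation, and the stochastic integral is bounded in $L^2(\Omega;H^{1/4}_tL^2_xH^{-1}_\xi)$. We apply the averaging lemma pathwise, with a cutoff in time, $s=\frac34$ and $p$ close to $1$. By Chebyshev's inequality, the laws of $\int\phi\ind_{u_n>\xi}\,d\xi$ are tight in $L^1((0,T)\times\mathbb T^2)$. Finite sums of such averages approximate $u_n+1$ uniformly in $n$, so the laws of $u_n$ are tight.

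By Skorokhod's theorem, along a subsequence, copies of $(u_n^{\rm on},u_n^{\rm off},W)$ converge a.s.\ in $L^1\times L^1\times C([0,T])$ to some $(u^{\rm on},u^{\rm off},\tilde W)$. The process $\tilde W$ is a Brownian motion for the augmented filtration generated by this triple, since independence of increments from the past is preserved in the limit.

We pass to the limit in \eqref{kin}. The coefficients and the data converge uniformly, and the stochastic integrals converge in probability \cite[Lemma 2.1]{DGT}. The kinetic measures converge weakly$^*$ in $L^2$ along a further subsequence. Each limit measure is carried by $\{|\xi|\le1\}$, so it is determined by \eqref{kin} and is therefore adapted. Thus $u^{\rm on}$ and $u^{\rm off}$ are kinetic solutions of \eqref{eq} with datum $u_0$.

By \eqref{on} and Lemma \ref{lem:off}, the quantity
$$\E\int_0^T\la\ind_{u(t)>\xi}-\ind_{u_0>\xi},\varphi\ra\,dt$$
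is at most $-\frac32T^2$ for $u=u^{\rm on}$ and at least $-T^2$ for $u=u^{\rm off}$. Their laws therefore differ.\qed

\appendix
\section{Projection lemmas}

\begin{proof}[Proof of Lemma \ref{lem:proj}]
We regard functions on $Q$ as functions of $(y,\xi)$. For fixed $y$, the function $\tilde k=k+\Theta$ is the nondecreasing regression of $\tilde F=F+\Theta$ in $L^2(J\,d\xi)$. We recall its classical description \cite{RWD}. In the variable $\int J\,d\xi$, the primitive of $\tilde k$ is the greatest convex minorant of the primitive of $\tilde F$. Moreover,
$$\tilde k(y,\xi)=\sup_{a<\xi}\,\inf_{b>\xi}\ \frac{\int_a^b\tilde FJ}{\int_a^bJ}.$$
This formula shows that $\Theta\le\tilde k\le\Theta+1$ and that $\tilde k$ is Lipschitz in $y$.

(1) The function $\Upsilon(y,\xi)=\int_{-R}^\xi rJ$ is nonnegative and vanishes off the interiors of the blocks. In particular $(r)_I=0$. Since $0\le k\le1$, each block satisfies $\int_IM\le1$ and so has length at most $\frac14$. As $\Upsilon\ge0$, the function $\tilde F$ cannot be strictly increasing on a block. Hence blocks stay away from $\xi=\pm R$. At interior zeros of $\Upsilon$ we have $r=0$, and elsewhere $\tilde k$ is locally constant. This proves (1) and shows that $\tilde k$ is Lipschitz in $\xi$.

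(2) On a block $Zk=-M$, which is the first identity. Normalize $X(y,\xi_1)=y$ and $\Theta(y,\xi_1)=0$ at a rational level $\xi_1$ inside the block. By \eqref{struct} and $\int_IM\le1$, we have on $I$
$$|\nabla_yX-\mathrm{Id}|+|J-1|\le C\eps^2,\qquad|\nabla_yJ|\le C\eps,\qquad|\nabla_y\Theta|\le C .$$
For a.e.\ $y$, the function $\tilde k(\cdot,\xi)$ is differentiable at $y$ for a.e.\ $\xi$. If $\xi<\xi'$ are two such levels in $I$, then $\tilde k(\cdot,\xi')-\tilde k(\cdot,\xi)$ is nonnegative and vanishes at $y$. Hence $\nabla_y\tilde k$ is constant a.e.\ on $I$.

Similarly, at both endpoints of $I$ the function $\Upsilon(\cdot,\xi)$ is differentiable and minimal at $y$. Therefore $\int_I\nabla_y(rJ)\,d\xi=0$, which gives $\nabla_y\tilde k=(\nabla_y\tilde F)_I+O(\eps)$. Returning to the variable $x$, we obtain $|\nabla k-(\nabla F)_I|\le C$.

Next, $\mu-\kappa=-Zr+\gamma\cdot\nabla r$ and $(Zr)_I=-(r\diver\gamma)_I$. Together with \eqref{struct}, this gives the bound on $(\mu)_I$. Off $\cI$ we have $0\le\kappa=\mu\le M+\gamma\cdot\nabla F$. The remaining bounds follow for small $\eps$. If $\gamma=0$ and $M=M(\xi)$, all error terms above vanish.

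(3) This is the easy half of the second-order expansion of a projection, cf.\ \cite{Ha}. Let first $\eta=\phi(y,\tilde k)$ with $\phi$ smooth and compactly supported. Then $k+s\eta\in\mathcal K$ for small $|s|$, and $\int r\eta=0$ by (1). Using $k+s\eta$ as a competitor in \eqref{H} gives
$$\cH(F+sh)\le\cH(F)+s\la1-2k,h\ra+s^2\int_Q(\eta^2-2h\eta).$$
A function that is constant on each block is a Borel function of $(y,\tilde k)$. It is thus an $L^2$-limit of functions of the above form, and (3) follows.
\end{proof}

\begin{lemma}\label{lem:ito}
Let $\cH$ be concave with Lipschitz gradient on a separable Hilbert space, and put
$$\mathsf r(F,h)=\cH(F)+\la\cH'(F),h\ra-\cH(F+h)\ge0 .$$
Let $F=F_0+V+\int\Sigma\,dW$ be bounded, where $F_0$ is deterministic, $V$ is adapted and c\`adl\`ag with integrable variation and $V(0-)=0$, and $\Sigma$ is predictable and bounded in the Hilbert--Schmidt norm. Let $\mathsf z$ be an independent sequence of standard Gaussian variables. Then
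$$\E\cH(F_T)\le\cH(F_0)+\E\int_{[0,T]}\la\cH'(F_{t-}),dV_t\ra-\E\int_0^T\liminf_{s\to0}s^{-2}\,\mathsf r(F_t,s\Sigma_t\mathsf z)\,dt .$$
\end{lemma}

\begin{proof}
By localization we may assume that $\mathcal N=\int\Sigma\,dW$ is bounded. Extend all processes by their initial values for $t<0$ and by their final values for $t>T$. Let $\Delta$ denote the increment over $(t,t+\vartheta]$. By concavity and the martingale property,
$$\E\cH(F_{t+\vartheta})-\E\cH(F_t)\le\E\la\cH'(F_t+\Delta\mathcal N),\Delta V\ra-\E\,\mathsf r(F_t,\Delta\mathcal N).$$
We divide by $\vartheta$ and integrate over $t\in(-\vartheta,T)$. The left-hand side becomes $\E\cH(F_T)-\cH(F_0)$. As $\vartheta\to0$, the first term on the right converges to the integral against $dV$, by Fubini's theorem and dominated convergence.

For a.e.\ $t$ we have $\E\|\Delta\mathcal N-\Sigma_t\Delta W\|^2=o(\vartheta)$. Moreover,
$$|\mathsf r(F,h)-\mathsf r(F,h')|\le C(\|h\|+\|h'\|)\|h-h'\| .$$
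Hence $\E\,\mathsf r(F_t,\Delta\mathcal N)=\E\,\mathsf r(F_t,\sqrt\vartheta\,\Sigma_t\mathsf z)+o(\vartheta)$. Fatou's lemma completes the proof.
\end{proof}

\end{document}
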